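\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mR}{\mathsf{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Prescribed Growth of the Discrepancy Sums of $\{n\theta+x\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For an arbitrary interval $[0,\beta)$ we determine which growth rates can be imposed on the maximal and minimal discrepancy sums of $\{i\theta \bmod 1\}$ by choosing $\theta$. Any two divergent sublinear sequences occur as upper envelopes, up to an absolute additive constant. True asymptotics are far more restricted. For regularly varying rates we give a necessary and sufficient condition, independent of $\beta$; for logarithmico-exponential rates $c_n$ it reads $\log c_n=o(\sqrt{\log n})$. When only one extreme or the range is prescribed, the results hold for every starting point.
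\end{abstract}
\maketitle

\section{Introduction}

Fix $\beta\in(0,1)$, and let $f=\chi_{[0,\beta)}-\beta$ on $S^1=\R/\Z$. For an irrational $\theta\in(0,1)$, the \textit{discrepancy sums}, their extremes and their range are
\begin{gather*}
S_n(x)=\sum_{i=0}^{n-1}f(x+i\theta),\\
M_n(x)=\max_{0\le i\le n}S_i(x),\qquad m_n(x)=\min_{0\le i\le n}S_i(x),\qquad \rho_n(x)=M_n(x)-m_n(x).
\end{gather*}
Unique ergodicity gives $S_n(x)=o(n)$, and the sums are unbounded unless $\beta\in\Z\theta+\Z$ \cite{Kesten}.

For $\beta=1/2$, Ralston \cite{R1} coded the orbits by a sequence of substitutions. His principal application \cite[Theorem 1.2]{R1} concerns increasing sequences $c_n,d_n=o(n)$ with bounded differences: for a dense set of $\theta$,
\[\limsup_{n\to\infty}\frac{M_n(0)}{c_n}=\limsup_{n\to\infty}\frac{|m_n(0)|}{d_n}=1,\]
and one of the two extremes may instead be kept bounded. We first extend this to every interval, remove the hypotheses of monotonicity and bounded differences, and make the error additive.

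\begin{theorem}\label{thm-envelope}
There is an absolute constant $C$ with the following property. Let $\beta\in(0,1)$, and let $c_n$ and $d_n$ be real sequences which tend to infinity and are $o(n)$. Then for a dense set of $\theta$,
\[\Big|\limsup_{n\to\infty}\big(M_n(0)-c_n\big)\Big|\le C,\qquad \Big|\limsup_{n\to\infty}\big(|m_n(0)|-d_n\big)\Big|\le C.\]
Either one of these two conclusions may be replaced by the boundedness of the corresponding extreme.
\end{theorem}

The natural next question is whether the upper limits can be made limits. We write $c_n\sim d_n$ if $c_n/d_n\to1$, and $c(t)=c_{\lfloor t\rfloor}$. Some regularity must be assumed, since $M_n(0)$ is always asymptotic to itself. By a \textit{rate} we mean a positive, nondecreasing, unbounded sequence such that $c(2n)/c(n)$ has a limit in $[1,\infty]$; only large $n$ will matter. Two conditions decide the question. The first is
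\begin{equation}\label{eqn-S}
c\big(n\,c(n)\big)\sim c(n),\tag{S}
\end{equation}
which is familiar from the theory of de Bruijn conjugates \cite[\S2.3]{BGT}. For the second, say that $d$ \textit{pauses for} $c$ if for every $\epsilon>0$ and all large $n$, each interval $[n,n']$ with $c(n')\ge(1+\epsilon)c(n)$ contains an integer $N$ with
\[d\big(N\,c(N)\big)\le(1+\epsilon)\,d(N).\]
Our main result is a complete answer.

\begin{theorem}\label{thm-main}
Let $\beta\in(0,1)$ and let $c$, $d$ be rates. The following are equivalent.
\begin{enumerate}
\item For some $\theta$ and some $x$, $M_n(x)\sim c_n$ and $|m_n(x)|\sim d_n$.
\item For a dense set of $\theta$, $M_n(0)\sim c_n$, $|m_n(0)|\sim d_n$, and $\rho_n(x)\sim c_n+d_n$ uniformly in $x$.
\item Both $c$ and $d$ satisfy \eqref{eqn-S}, and each pauses for the other.
\end{enumerate}
Moreover, if $c$ satisfies \eqref{eqn-S}, then for a dense set of $\theta$ we have $M_n(0)\sim c_n$ while $m_n(0)$ is bounded. The same holds with $M$ and $|m|$ exchanged.
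\end{theorem}

\begin{corollary}\label{cor-threshold}
If $c$ and $d$ are rates given by logarithmico-exponential functions, then the statements of Theorem \ref{thm-main} hold if and only if
\[\log(c_n+d_n)=o\big(\sqrt{\log n}\big).\]
\end{corollary}

For example, whatever the interval, $M_n(0)\sim\exp((\log n)^\gamma)$ is possible for $0<\gamma<1/2$ and impossible for $\gamma\ge1/2$. We also obtain \cite[Theorem 1.3]{R1} for every interval.

\begin{corollary}\label{cor-ratio}
Let $\beta\in(0,1)$ and $0\le r_1\le r_2\le\infty$. For a dense set of $\theta$, the set of accumulation points of $M_n(0)/|m_n(0)|$ is $[r_1,r_2]$.
\end{corollary}

The two extremes cannot be prescribed independently at every starting point: $x=\beta/2$ is a counterexample (see \S\ref{sec-everyx}). For a single quantity there is no such restriction. Throughout the paper, $F_n$ denotes one of $M_n(x)$, $|m_n(x)|$, $\rho_n(x)$.

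\begin{theorem}\label{thm-everyx}
Let $\beta\in(0,1)$, $x\in S^1$ and the choice of $F$ be arbitrary.
\begin{enumerate}
\item If $c_n\to\infty$ and $c_n=o(n)$, then $|\limsup(F_n-c_n)|\le C$ for a dense set of $\theta$, where $C$ is absolute.
\item If $c$ is a rate, then $F_n\sim c_n$ for some $\theta$ if and only if \eqref{eqn-S} holds. In that case the set of such $\theta$ is dense.
\end{enumerate}
\end{theorem}

Polynomial growth must therefore oscillate, and we can say exactly how much.

\begin{theorem}\label{thm-exponents}
For all $\beta$, $\theta$ and $x$ we have $\liminf F_n/\sqrt n=0$. If $\lambda$ and $\mu$ are the lower and upper limits of $\log(1+F_n)/\log n$, then
\begin{equation}\label{eqn-spectrum}
0\le\mu\le1,\qquad 0\le\lambda\le\frac{\mu}{1+\mu}.
\end{equation}
For every $\beta$, each pair satisfying \eqref{eqn-spectrum} is attained by $F_n=\rho_n(0)$ for a dense set of $\theta$.
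\end{theorem}

In particular, the growth faster than every $n^{1-\epsilon}$ asserted in \cite[\S6]{R1} can take place only along a subsequence.

Besides \cite{R1}, earlier constructions of $\theta$ with controlled growth for $\beta=1/2$ appear in \cite{R0}, and typical $\theta$ are treated in \cite{R2}. One-sided boundedness was studied by Dupain and S\'os \cite{DS}, and for rational $\beta$ it was characterized by Ying and Zheng \cite{YZ}. Substitutive codings for general intervals are known \cite{Ad}, but we will not need them. We use instead a formula for the extremes. At the denominators of $\theta$ such a formula is due to Ro\c{c}adas and Schoi{\ss}engeier \cite{RS}, and we claim no novelty for that case of Proposition \ref{prop-formula}; we include a proof of the form we need. The new ingredients are:
\begin{itemize}
\item a way of letting a prescribed amount of time pass at almost no cost to the extremes, valid for every $\beta$, rational or not (Lemma \ref{lem-wait}),
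\item the obstruction \eqref{eqn-S} and the pausing condition, together with a schedule showing that there are no others (\S\ref{sec-main}).
\end{itemize}

\section{Continued Fractions and a Single Level}

Write $\theta=[a_1,a_2,\ldots]$, with convergents $p_k/q_k$, where $p_{-1}/q_{-1}=1/0$ and $p_0/q_0=0/1$. Put $\eta_k=(-1)^k(q_k\theta-p_k)$. Then $q_{k+2}\ge2q_k$, and
\[\eta_{k+1}=\eta_{k-1}-a_{k+1}\eta_k,\quad q_{k+1}\eta_k+q_k\eta_{k+1}=1,\quad a_{k+1}<\frac1{q_k\eta_k}<a_{k+1}+2.\]
We denote the fractional part by $\{\cdot\}$ and the distance to $\Z$ by $\|\cdot\|$. The letter $C$ and all constants implied by $O(1)$ are absolute; $C$ may change from line to line. We call the time interval $[q_k,q_{k+1}]$ \textit{level} $k$.

\begin{lemma}\label{lem-perturb}
For $n\le q_k$, the sum $S_n(x)$ changes by $O(1)$ if $x$ is moved by at most $1/q_k$, or $\theta$ is replaced by $p_k/q_k$, or both. Also $\rho_{q_k}(x)=\rho_{q_k}(0)+O(1)$.
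\begin{proof}
For $i<q_k$ the orbits in question stay within $2/q_k$ of the equally spaced points $x+ip_k/q_k$. Only $O(1)$ of these points are that close to $0$ or $\beta$. This proves the first claim. For the second we may now assume $\theta=p_k/q_k$ and $x=i\theta$. Then $S_n(x)=S_{i+n}(0)-S_i(0)$ and $S_{n+q_k}(0)=S_n(0)+O(1)$.
\end{proof}
\end{lemma}

For $t\in[0,1)$ let $\tau_t$ be the $1$-periodic function with $\tau_t(s)=\min(s,t)-st$ on $[0,1]$. Its derivative is $f_t=\chi_{[0,t)}-t$. Given $x$ and $k$, put $s=\{q_kx\}$, $t=\{q_k\beta\}$ and
\[h_k(r)=(-1)^k\big(\tau_t(s+(-1)^kr)-\tau_t(s)\big).\]
According as $F$ is $M$, $|m|$ or $\rho$, let $\Gamma_k(r)$ be the maximum of $h_k$, the maximum of $-h_k$, or the oscillation of $h_k$ on $[0,\min(r,1)]$. The function $\Gamma_k$ does not depend on $a_{k+1}$. It vanishes at $0$, and is nondecreasing and $1$-Lipschitz. The interval $[0,1]$ splits into at most three intervals on which $h_k$ is linear, and $\Gamma_k$ is convex on each of them.

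\begin{lemma}\label{lem-level}
For $q_k\le n\le q_{k+1}$,
\[F_n=F_{q_k}+a_{k+1}\Gamma_k\Big(\frac{n}{a_{k+1}q_k}\Big)+O(1).\]
\begin{proof}
Write $a=a_{k+1}$, $p=p_k$, $q=q_k$, and $x_j=x+(-1)^kj\eta_k\equiv x+jq\theta$. Since $a\eta_k<1/q$, Lemma \ref{lem-perturb} gives
\[S_{jq+i}(x)=S_{jq}(x)+S_i(x)+O(1)\qquad(0\le j\le a,\ 0\le i\le q).\]
It therefore suffices to show that $S_{jq}(x)=a\,h_k(j/a)+O(1)$ for $j\le a$.

From $f(y)=\{y-\beta\}-\{y\}$ we get $\sum_{i<q}f(y+ip/q)=f_t(qy)$. Hence $S_q(x_j)=f_t(qx_j)$, unless $x_j$ is within $\eta_k$ of $q^{-1}\Z$ or of $\beta+q^{-1}\Z$. There are $O(1)$ such exceptions with $j<a$, and each causes an error $O(1)$. Now $\sum_{i<j}f_t(qx_i)$ is a Riemann sum of mesh $q\eta_k$ for a function of variation at most $2$ per period. So it equals $h_k(jq\eta_k)/(q\eta_k)+O(1)$. Finally, $1/(q\eta_k)=a+O(1)$.
\end{proof}
\end{lemma}

\section{The Arithmetic of the Extremes}

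Define
\[\xi_k=\{(-1)^kq_k\beta\},\qquad b_k=a_{k+1}\xi_k+\xi_{k+1}-\xi_{k-1}.\]
By the recurrence for $q_k$, the number $b_k$ is an integer. It satisfies $0\le b_k\le a_{k+1}$ and $|b_k-a_{k+1}\xi_k|<1$.

\begin{proposition}[cf.\ \cite{RS}]\label{prop-formula}
For all $n\ge1$,
\begin{align*}
M_n(0)&=\sum_{k\ge0\text{ even}}(1-\xi_k)\min(b_k,n/q_k)+O(1),\\
|m_n(0)|&=\sum_{k\ge0\text{ odd}}(1-\xi_k)\min(b_k,n/q_k)+O(1).
\end{align*}
\begin{proof}
Let $A$ be the set of even integers and $\varepsilon=1$, or the set of odd integers and $\varepsilon=-1$. We will show that for every $K\ge 0$,
\begin{equation}\label{eqn-denominators}
\max_{0\le n\le q_{K+1}}\varepsilon S_n(0)=\sum_{k\in A,\ 0\le k\le K}(1-\xi_k)b_k+O(1).
\end{equation}
This is enough. Indeed, let $q_k\le n\le q_{k+1}$. In the asserted formulas the terms of index less than $k$ are given by \eqref{eqn-denominators}, and those of index greater than $k$ sum to $O(1)$. For $x=0$ we have $h_k=(-1)^k\tau_{\xi_k}$, so Lemma \ref{lem-level} supplies the term of index $k$.

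By Lemma \ref{lem-perturb} we may prove \eqref{eqn-denominators} for $\theta=p_{K+1}/q_{K+1}$, so that $\eta_K=1/q_{K+1}$ and $\eta_{K+1}=0$. Below, sequences are indexed by $-1\le k\le K+1$, sums run over $0\le k\le K$, and $\approx$ means equality up to $O(1)$. Put
\begin{gather*}
(Dz)_k=a_{k+1}z_k+z_{k+1}-z_{k-1},\qquad \langle z,z'\rangle=\sum(-1)^kz_k(Dz')_k,\\
\Phi(z)=\sum(-1)^k\Big(\frac{a_{k+1}}2z_k(z_k-1)-z_kz_{k-1}\Big).
\end{gather*}
Thus $D\xi=b$ and $D\eta=0$. For bounded sequences, summation by parts gives $\langle z,z'\rangle\approx\langle z',z\rangle$ and $\Phi(z)\approx\frac12\langle z,z-1\rangle$.

\textit{Step 1: a reciprocity formula.} This step is a variant of the continued fraction evaluation of generalized Dedekind sums \cite{Knuth}. For real $s\in[0,q_{K+1})$ put
\[u_k=\{s\eta_k\},\qquad w_k=\{s\eta_k-\xi_k\}.\]
Let $z$ be $u$ or $w$. Then $Dz$ is integer valued, and hence $0\le(Dz)_k\le a_{k+1}$. We follow $\Phi(z)$ as $s$ increases.

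Between jumps, the coefficient of $z_k$ in $d\Phi/ds$ is $(-1)^k(D\eta)_k=0$ for $0\le k\le K$. So $d\Phi/ds=-\theta\{s\}+\text{const}$, which is the same for $u$ and $w$.

The coordinate $z_K$ jumps at most once. If two consecutive coordinates vanish then all do, and $\Phi(0)-\Phi(1)=O(1)$. At all other times the jumps of different coordinates contribute separately. A jump of $z_k$ with $0\le k<K$ contributes $(-1)^k(z_{k-1}-z_{k+1})$, which is zero since $z_k=0$. A jump of $z_K$ contributes $O(1)$. A jump of $z_{-1}$, at an integer $s=i$, contributes $z_0$, which is $\{i\theta\}$ or $\{i\theta-\beta\}$.

The left limits of $u$ and $w$ at $s=0$ are $1$ and $1-\xi$. Subtracting, we obtain
\begin{equation}\label{eqn-reciprocity}
S:=S_{\lfloor s\rfloor+1}(0)\approx\Phi(w)-\Phi(u)-\Phi(1-\xi).
\end{equation}

\textit{Step 2: the upper bound.} Let $e_k=1$ if $u_k<\xi_k$ and $e_k=0$ otherwise. Put $g=e-\xi$, so that $w=u+g$. Expanding \eqref{eqn-reciprocity},
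\[S\approx\langle g,u\rangle+\langle1-e,\xi\rangle+\Phi(e)=\sum(-1)^k\big(g_k(Du)_k+(1-e_k)b_k-e_ke_{k-1}\big).\]
We use the identities
\begin{align*}
(1-e_k)b_k&=(1-\xi_k)b_k-g_kb_k&&(k\in A),\\
(1-e_k)b_k&=-g_k(1-e_k)a_{k+1}+(1-e_k)(\xi_{k+1}-\xi_{k-1})&&(k\notin A),
\end{align*}
and the summation by parts
\[-\varepsilon\sum(-1)^ke_ke_{k-1}-\sum_{k\notin A}(1-e_k)(\xi_{k+1}-\xi_{k-1})\approx\sum_{k\in A}g_k(e_{k+1}-e_{k-1}).\]
Since $Dw=Du+De-b$, they give
\begin{equation}\label{eqn-penalty}
\varepsilon S\approx\sum_{k\in A}(1-\xi_k)b_k+\sum_{k\in A}g_k\Delta_k-\sum_{k\notin A}g_k\Delta_k,
\end{equation}
where
\[\Delta_k=\begin{cases}(Dw)_k-e_ka_{k+1}&(k\in A),\\(Du)_k-(1-e_k)a_{k+1}&(k\notin A).\end{cases}\]
Now $g_k>0$ if $e_k=1$, and $g_k\le0$ if $e_k=0$. As $(Du)_k$ and $(Dw)_k$ lie in $[0,a_{k+1}]$, we have $g_k\Delta_k\le0$ for $k\in A$ and $g_k\Delta_k\ge0$ for $k\notin A$. This proves the upper bound in \eqref{eqn-denominators}.

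\textit{Step 3: the lower bound.} By monotonicity we may assume $K\in A$. Put $n=\sum_{j\in A}b_jq_j\le q_{K+1}$; if $n=0$ there is nothing to prove. Let $v_k$ be the representative of $s\eta_k$ modulo one which lies in $[0,1)$ for $k\in A$, and in $[\xi_k-1,\xi_k)$ for $k\notin A$. That is, $v_k=u_k$ in the first case, and $v_k=u_k+e_k-1=w_k+\xi_k-1$ in the second. Substitution gives $\Delta=Dv-b\chi_A$.

The Green function of $D$ with zero boundary values at $-1$ and $K+1$ is
\[G(k,j)=\begin{cases}q_j\eta_k&(j\le k),\\(-1)^{j-k}q_k\eta_j&(j\ge k).\end{cases}\]
It satisfies $G(k,j)\equiv q_j\eta_k \pmod 1$, and it is positive if $0\le j,k\le K$ and $j\equiv k \pmod 2$. Telescoping $a_{j+1}q_j=q_{j+1}-q_{j-1}$ and $a_{j+1}\eta_j=\eta_{j-1}-\eta_{j+1}$ shows that
\begin{equation}\label{eqn-green}
\sum_{j\equiv k\ (2)}G(k,j)a_{j+1}\le\begin{cases}1&(k\in A),\\1-q_k/q_{K+1}&(k\notin A).\end{cases}
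\end{equation}
Put $y_k=\sum_{j\in A}G(k,j)b_j$. Then $Dy=b\chi_A$ and $y_k\equiv n\eta_k\pmod1$. Let $0\le k\le K$. If $k\in A$, then $0<y_k\le1$ by \eqref{eqn-green}. The solutions of $Dz=0$ with $z_{-1}=0$ are the multiples of $(-1)^kq_k$. So if $k\notin A$, then
\[\xi_k-y_k=\sum_{j\notin A}G(k,j)b_j+\xi_{K+1}\frac{q_k}{q_{K+1}}\in[0,1).\]
Hence for $s$ slightly smaller than $n$ we have $v_k=y_k-(n-s)\eta_k$ for $0\le k\le K$. Thus $\Delta_k=0$ for $0<k<K$, while $\Delta_0$ and $\Delta_K$ are $O(1)$. Now \eqref{eqn-penalty} gives the lower bound.
\end{proof}
\end{proposition}

\section{The Steering Procedure}

We construct $\theta$ by descending the Farey tree. A \textit{position} is a Farey interval $[p/q,p'/q']$, starting from $[0/1,1/0]$. Its coordinates are
\[\alpha=\{q\beta\},\qquad\alpha'=\{-q'\beta\}.\]
They are never both zero, since $q$ and $q'$ are coprime. There are two \textit{moves}, which replace the right or the left endpoint by the mediant:
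\[\mR:\ q'\mapsto q+q',\ \ \alpha'\mapsto\{\alpha'-\alpha\};\qquad\quad\mL:\ q\mapsto q+q',\ \ \alpha\mapsto\{\alpha-\alpha'\}.\]
The number $\theta=[a_1,a_2,\ldots]$ corresponds to the word $\mR^{a_1}\mL^{a_2}\mR^{a_3}\cdots$. A set containing a continuation of every finite initial word is dense.

Let the \textit{score} $Y^+$ be the sum of all upward jumps of $\alpha'$ so far, and let $Y^-$ be the same for $\alpha$. For even $k$, level $k$ corresponds to the run $\mR^{a_{k+1}}$. During this run $q=q_k$ and $\alpha=\xi_k$, while $\alpha'$ passes from $\xi_{k-1}$ to $\xi_{k+1}$. So $\alpha'$ jumps upward exactly $b_k$ times, each time by $1-\xi_k$. Odd levels are symmetric. Thus level $k$ adds $(1-\xi_k)b_k$ to one score, and at the start of level $k$ Proposition \ref{prop-formula} gives
\begin{equation}\label{eqn-scores}
M_{q_k}(0)=Y^++O(1),\qquad|m_{q_k}(0)|=Y^-+O(1).
\end{equation}
The error does not accumulate. Each of the next two lemmas has a mirror image, in which $(q,\alpha,\mR,Y^+)$ and $(q',\alpha',\mL,Y^-)$ are exchanged.

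\begin{lemma}\label{lem-switch}
If $\|\alpha\|\ge\delta>0$, then at most $1/\delta$ moves $\mR$ bring $\alpha'$ into $[1/4,3/4]$. They raise $Y^+$ by at most $1$ and leave $Y^-$ unchanged.
\begin{proof}
The point $\alpha'$ travels around the circle in steps of length $\|\alpha\|\le1/2$, so it cannot skip the arc $[1/4,3/4]$. Outside that arc it covers a distance less than $1/2$ and crosses $0$ at most once.
\end{proof}
\end{lemma}

The Euclidean algorithm on $(\alpha,\alpha')$ lets time pass without changing either score. However, it may leave $\alpha$ so small that $Y^+$ cannot be raised again for a long time. The following lemma avoids this.

\begin{lemma}\label{lem-wait}
Let $0<\delta\le1/100$. Suppose that $0<\alpha\le7/8$ and $q+q'\le\alpha T$. Then there is a finite word ending in $\mL$ which raises $Y^+$ by at most $1$ and $Y^-$ by at most $3\delta$, and after which
\[\alpha\ge\delta,\qquad q'\le q,\qquad T\le q\le8T/\delta.\]
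\begin{proof}
Suppose first that $\alpha\ge\delta$. Play $\mR$ whenever $\alpha'\ge\alpha$, and $\mL$ whenever $\alpha'\le\alpha-\delta$. These moves preserve both scores and the inequality $\alpha\ge\delta$. At most $1/\delta$ moves $\mR$ occur in a row, so $q+q'\le3T/\delta$ as long as $q<T$. If some $\mL$ makes $q\ge T$, we stop and are done. Otherwise we reach a position with
\[0<z:=\alpha-\alpha'<\delta,\qquad Q:=q+q'\le3T/\delta.\]

If $zT\le\delta Q$, play $\mR\mL^{\lceil T/Q\rceil}$. The first move makes $\alpha'=1-z$ and $q'=Q$. Each later move adds $z$ to $\alpha$, for a total of at most $2\delta$. At the end $T\le q\le T+2Q$, and we are done.

If $zT>\delta Q$, play $\mL$. The scores do not change, and now
\begin{equation}\label{eqn-small}
0<\alpha<\delta,\qquad q+q'\le2\alpha T/\delta.
\end{equation}
If $\alpha<\delta$ at the outset, then \eqref{eqn-small} holds already. So it remains to treat a position satisfying \eqref{eqn-small}.

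With the coordinates of this position, put $\varphi(i,j)=i\alpha-j\alpha'$. For $j=1,2,4,8,\ldots$ let $i(j)$ be the least odd integer with $\varphi(i(j),j)\ge\delta$, and put $N(j)=i(j)q+jq'$. Then $i(j)$ is positive and coprime to $j$, and $\varphi(i(j),j)<\delta+2\alpha<3\delta$. Also
\[N(1)\le4(q+q')/\alpha\le8T/\delta,\qquad N(2j)\le3N(j),\]
the latter because $i(2j)\le2i(j)+1$. As $N(j)\to\infty$, we can fix $j$ with $T\le N(j)\le8T/\delta$. Put $i=i(j)$, and play the word, ending in $\mL$, which makes $(ip+jp')/(iq+jq')$ the left endpoint.

Along the way, describe the two endpoints by integer vectors $\ell$ and $r$, initially $(1,0)$ and $(0,1)$. Each move replaces one of them by $\ell+r$. The current coordinates are $\{\varphi(\ell)\}$ and $\{-\varphi(r)\}$. The slope of $\ell$ never exceeds $j/i$, so $\varphi(\ell)>0$ throughout. As long as $\varphi(r)\le0$, neither coordinate increases. Once $\varphi(r)>0$, both $\varphi(\ell)$ and $\varphi(r)$ are nondecreasing. They are then bounded by $\varphi(i,j)<3\delta$, because $(i,j)$ is a positive integer combination of $\ell$ and $r$ until the last move. So the second coordinate jumps upward at most once. The first rises by less than $3\delta$ in all, and ends at $\varphi(i,j)\ge\delta$.
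\end{proof}
\end{lemma}

Write $F^+_n=M_n(0)$ and $F^-_n=|m_n(0)|$. A \textit{schedule} is a sequence of signs $\sigma_j$, tolerances $\delta_j\in(0,1/100]$, times $T_j$ and heights $H_j$ satisfying the three conditions below. Here $j^-$ and $j^+$ denote the previous and the next index with the same sign as $j$.
\begin{enumerate}
\item[(a)] $\sum\delta_j\le1/24$ over every block of consecutive indices of equal sign.
\item[(b)] $H_j\ge H_{j^-}+5$.
\item[(c)] $T_{j+1}\ge200\,H_jT_j/\delta_j^3$.
\end{enumerate}

\begin{proposition}\label{prop-schedule}
Fix an initial word, and a schedule in which $T_1$ and the first height of each sign are sufficiently large in terms of that word. Then there are a continuation $\theta$ of the word and numbers
\[Q_j\in[T_j,8T_j/\delta_j],\qquad\kappa_j\in[1/(8Q_j),1/Q_j]\]
such that, whenever $j^-$ and $j^+$ exist,
\begin{equation}\label{eqn-profile}
F^{\sigma_j}_n=\min\big(H_j,\ H_{j^-}+\kappa_jn\big)+O(1)\qquad(Q_j\le n<Q_{j^+}).
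\end{equation}
If a sign $\sigma$ occurs only finitely often, then $F^\sigma$ is bounded. The numbers $Q_j$ and $\kappa_j$ depend only on $\sigma_j$, $\delta_j$, $T_j$ and the earlier data.
\begin{proof}
Call $\alpha$ the \textit{active} coordinate for the sign $+$, and $\alpha'$ that for the sign $-$. Applying Lemma \ref{lem-switch} or its mirror image at most twice, we put the active coordinate for $\sigma_1$ into $[1/4,3/4]$. We then play in rounds. If $\sigma_j=+$, round $j$ is as follows; if $\sigma_j=-$, it is the mirror image.
\begin{enumerate}
\item If $\sigma_{j-1}=-$, bring $\alpha$ into $[1/4,3/4]$ by the mirror image of Lemma \ref{lem-switch}.
\item Apply Lemma \ref{lem-wait} with $T_j$ and $\delta_j$. Put $Q_j=q$ and $\kappa_j=(1-\alpha)/q$.
\item Play $\mR$ until $Y^+\ge H_j$. We call this the \textit{main run}.
\end{enumerate}

By (a), the active coordinate never exceeds $3/4+3/24=7/8$ after step (1). In the main run $\delta_j\le\alpha\le7/8$. So $a$ moves raise $Y^+$ by at least $(a\delta_j-1)/8$, and the run has at most $10H_j/\delta_j$ moves. Step (1) of the next round adds at most $1/\delta_j$ moves $\mR$. After it, $q+q'\le104H_jT_j/\delta_j^2$ and the active coordinate is at least $\delta_j$. By (c), Lemma \ref{lem-wait} applies again.

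At the end of round $j$ we have $H_j\le Y^+<H_j+1$. Before the next main run of sign $+$, the score $Y^+$ gains at most $1$ from a step (1), at most $1/8$ from steps (2) of sign $-$, and at most $1$ from step (2) of round $j^+$. Hence $Y^+<H_j+4$ until that run, and forever if there is none. By (b), main runs are nonempty. So both moves occur infinitely often, and $\theta$ is irrational. The claim about boundedness follows from \eqref{eqn-scores}.

Since step (2) ends in $\mL$, the main run begins an even level $k$, with $q_k=Q_j$ and $(1-\xi_k)/q_k=\kappa_j$. Apply Proposition \ref{prop-formula} with $Q_j\le n<Q_{j^+}$. The levels before $k$ contribute $H_{j^-}+O(1)$. Level $k$ contributes $\min(H_j-H_{j^-},\kappa_jn)+O(1)$. The levels between $k$ and the next main run of sign $+$ contribute at most $4$. All later levels $l$ have $q_l>n$ and contribute $O(1)$ in total.
\end{proof}
\end{proposition}

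\section{Proof of Theorem \ref{thm-envelope}}

Fix an initial word. Let the signs alternate, or take them all equal if one extreme is to remain bounded. Put $\delta_j=2^{-j}/100$, and choose the first height of each sign large. The rest of the schedule is chosen inductively, together with integers $n_j$.

Suppose $\sigma_j=+$; for $\sigma_j=-$ replace $c$ by $d$. Take $T_j$ so large that (c) holds, that $T_j$ exceeds all earlier $n_i$, and that $c_n\ge H_{j^-}+5$ for $n\ge T_j$. This determines $Q_j$ and $\kappa_j$. Set
\[H_j=\min\{c_n:\ n\ge Q_j,\ c_n\le H_{j^-}+\kappa_jn\}.\]
The set is nonempty because $c_n=o(n)$. The minimum is attained at some $n_j$ because $c_n\to\infty$. By construction
\[\min\big(H_j,\ H_{j^-}+\kappa_jn\big)\le c_n\qquad(n\ge Q_j),\]
with equality at $n=n_j<Q_{j^+}$. The theorem now follows from Proposition \ref{prop-schedule}.\qed

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

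A rate $c$ is \textit{slowly varying} if $c(2n)\sim c(n)$. Condition \eqref{eqn-S} implies this, and by iteration it implies $c(n\,c(n)^K)\sim c(n)$ for each fixed $K$. For slowly varying rates, both \eqref{eqn-S} and pausing are preserved under asymptotic equivalence. We begin with the obstructions, which hold for all $\beta$, $\theta$ and $x$.

\begin{lemma}\label{lem-obstruction}
For all $n\ge q_k$,
\begin{equation}\label{eqn-speed}
F_n\le F_{q_k}+Cn/q_k.
\end{equation}
If $F$ is a rate, then $F(q_{k+1})\sim F(q_k)$ and $F$ satisfies \eqref{eqn-S}.
\begin{proof}
By Lemma \ref{lem-level}, $F_n-F_{q_l}\le Cn/q_l$ within level $l$. Summing over the levels from $k$ onward, and using $q_{l+2}\ge2q_l$, gives \eqref{eqn-speed}.

Let $F$ be a rate. Taking $n=2q_k$ in \eqref{eqn-speed} shows that the limit of $F(2n)/F(n)$ is $1$. On an interval $[r_0,r]$ where $\Gamma_k$ is convex,
\[\Gamma_k(r)-\Gamma_k(r_0)\le2\big(\Gamma_k(r)-\Gamma_k(r/2)\big).\]
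So $\Gamma_k(1)\le6(\Gamma_k(r)-\Gamma_k(r/2))$ for some $r\in(0,1]$. Put $a=a_{k+1}$. If $ra<2$, then $a\Gamma_k(1)=O(1)$. Otherwise Lemma \ref{lem-level} gives
\[a\Gamma_k(1)\le6\big(F(raq_k)-F(raq_k/2)\big)+O(1)=o\big(F(q_{k+1})\big).\]
In either case $F(q_{k+1})\sim F(q_k)$, again by Lemma \ref{lem-level}.

For fixed $\epsilon>0$ and large $k$, \eqref{eqn-speed} gives $F(\epsilon q_kF(q_k))\le(1+C\epsilon)F(q_k)$. By slow variation, $F(q_kF(q_k))\sim F(q_k)$. For $q_k\le n\le q_{k+1}$ we conclude that
\[F(nF(n))\le F\big(q_{k+1}F(q_{k+1})\big)\sim F(q_{k+1})\sim F(n).\qedhere\]
\end{proof}
\end{lemma}

\begin{lemma}\label{lem-pause}
If $M(x)$ and $|m(x)|$ are rates, then each pauses for the other.
\begin{proof}
Call them $c$ and $d$, in either order. Let $0<\epsilon<1$, let $n$ be large, and suppose $c(n')\ge(1+\epsilon)c(n)$. Let $N_0$ be the first denominator of $\theta$ with $N_0\ge n$, and $N_*$ the first with $c(N_*)\ge(1+\epsilon/2)c(N_0)$. By Lemma \ref{lem-obstruction}, $c(N_*)<(1+\epsilon)c(n)$, and so $N_*<n'$.

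Define $N_0<N_1<\cdots<N_s=N_*$ by letting $N_{i+1}$ be the first denominator with $d(N_{i+1})\ge(1+\epsilon/4)d(N_i)$, or $N_*$ if that comes earlier. By the same lemma, $d(N_{i+1})\le(1+\epsilon/2)d(N_i)$. If $N_{i+1}/N_i\le c(N_i)/d(N_i)$ for all $i<s$, then \eqref{eqn-speed} gives
\[\frac\epsilon2\,c(N_0)\le C\sum_{i<s}\frac{N_{i+1}}{N_i}\le2C\,c(N_0)\sum_{i<s}\frac1{d(N_i)}\le\frac{10\,C\,c(N_0)}{\epsilon\,d(N_0)}.\]
This is false for large $n$. Hence $N_ic(N_i)\le N_{i+1}d(N_{i+1})$ for some $i<s$. Since $d$ satisfies \eqref{eqn-S},
\[d\big(N_ic(N_i)\big)\le(1+o(1))\,d(N_{i+1})\le(1+\epsilon)\,d(N_i).\qedhere\]
\end{proof}
\end{lemma}

These lemmas show that (1) implies (3), and clearly (2) implies (1). Assume (3). We construct a schedule in three steps. Finitely many initial terms will be discarded whenever necessary, so that any initial word can be accommodated.

\textit{Step 1: windows.} There is an infinite set $G^+$ of integers such that $d(Nc(N))\sim d(N)$ along $G^+$, and $c(N')\sim c(N)$ for consecutive elements $N<N'$ of $G^+$. To see this, choose $n_l$ beyond the threshold for $\epsilon=1/l$ in the definition of pausing, with $c(n_{l+1})\ge4c(n_l)$. From each block $[n_l,n_{l+1})$ take all $N$ with $d(Nc(N))\le(1+1/l)d(N)$. Every late block contributes. On a subinterval of the $l$th block which misses $G^+$, the rate $c$ grows by a factor less than $1+1/l$. Since $c(n+1)\sim c(n)$, the claim follows. Define $G^-$ in the same way, with $c$ and $d$ exchanged.

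Give $N\in G^+$ the sign $+$ and the height $H=c(N)$. Give $N\in G^-$ the sign $-$ and the height $H=d(N)$. With $r=\min(c,d)$, define the \textit{window} of $N$ to be
\[W(N)=[N,\ NH\,r(N)^2].\]
By \eqref{eqn-S} and the choice of $G^\pm$, both $c$ and $d$ vary by a factor $1+o(1)$ on $W(N)$. Choose a nonincreasing function $\omega(t)\to0$ such that both $\log c$ and $\log d$ vary by at most $\omega(t)$ on every window meeting $[t,\infty)$. Require also that for all $t'\ge t$,
\[c\big(t'c(t')^8\big)\le e^{\omega(t)}c(t'),\qquad d\big(t'd(t')^8\big)\le e^{\omega(t)}d(t').\]

Thin $G^+$ to a sequence $N_1<N_2<\cdots$, where $N_{i+1}$ is the first element with
\begin{equation}\label{eqn-thin}
c(N_{i+1})>e^{4\omega(N_i)}c(N_i)+5.
\end{equation}
We still have $c(N_{i+1})\sim c(N_i)$. Thin $G^-$ in the same way, using $d$. By \eqref{eqn-thin}, no window meets two retained windows of the same sign. So each connected component of the union of the retained windows is a single window, or a pair of windows of opposite signs.

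\textit{Step 2: times.} Put $C_1=200\cdot100^3$. A single window $W(N)$ receives the time $T=N$. Consider a pair $W(N)$, $W(N')$ with $N\le N'$ and heights $H$, $H'$. It receives the times
\[T=N,\qquad T'=\max(N',C_1HN).\]
For a late pair, $\min(H,H')\le2r(N)\le 2r(N')$, and $r(N)\ge2C_1^2$. Hence $C_1^2HH'N$ does not exceed the right endpoint of the window with the greater height. Thus in all cases the interval from a time to $C_1$ times that time multiplied by its height lies within its component.

List all the times in increasing order as $T_j$, with their signs $\sigma_j$ and heights $H_j$. We have shown that
\[T_{j+1}\ge C_1H_jT_j\qquad\text{for all }j.\]
Suppose that $\sigma_j=\sigma_{j+1}=+$, and that $T_j$ comes from $N_i$. Then $T_j\ge N_i$ and $c(T_j)\le e^{2\omega(N_i)}c(N_i)$. So $c(T_jH_j^8)\le e^{3\omega(N_i)}c(N_i)<c(N_{i+1})$, and therefore
\[T_{j+1}\ge N_{i+1}>T_jH_j^8.\]
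The same holds for two consecutive signs $-$.

\textit{Step 3: tolerances.} Put $\delta_j=H_j^{-2}$ if $\sigma_{j+1}=\sigma_j$, and $\delta_j=1/100$ otherwise. We may assume that all $H_j\ge200$. Condition (c) follows from Step 2, and (b) from \eqref{eqn-thin}. The sum in (a) is at most $1/100+\sum_{l\ge0}(200+5l)^{-2}<1/24$. So we have a schedule.

Take $\theta$ from Proposition \ref{prop-schedule}. If $\sigma_j=+$ and $Q_j\le n<Q_{j^+}$, then $M_n(0)$ lies between $H_{j^-}$ and $H_j$ up to $O(1)$. Moreover $H_{j^-}\sim H_j\sim H_{j^+}$, and $c(Q_j)\sim c(T_j)\sim H_j$ by \eqref{eqn-S}. Hence $M_n(0)\sim c_n$. Likewise $|m_n(0)|\sim d_n$.

It follows that $\rho_n(0)\sim c_n+d_n$, and $\rho_{q_{k+1}}(0)\sim\rho_{q_k}(0)$ by Lemma \ref{lem-obstruction}. Lemma \ref{lem-perturb} and monotonicity in $n$ now give $\rho_n(x)\sim c_n+d_n$ uniformly in $x$. This proves (2).

For the last assertion of the theorem, take all signs equal, $H_j=c(T_j)$ and $\delta_j=H_j^{-2}$. Start with a large $T_1$, and let $T_{j+1}$ be the least integer with
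\[T_{j+1}\ge T_jH_j^8,\qquad c(T_{j+1})\ge H_j+5.\]
This is a schedule. By \eqref{eqn-S} and minimality, $H_{j+1}\sim H_j$, and we conclude as before.\qed

\begin{proof}[Proof of Corollary \ref{cor-threshold}]
Put $\phi(u)=\log c(e^u)$. Then \eqref{eqn-S} says that $\phi(u+\phi(u))-\phi(u)\to0$. If this holds, then along the iteration $u_{i+1}=u_i+\phi(u_i)$ we have
\[\phi(u_{i+1})^2-\phi(u_i)^2=o(u_{i+1}-u_i).\]
Summing gives $\phi(u)^2=o(u)$. This direction applies to every rate.

Conversely, let $\phi$ be logarithmico-exponential with $\phi(u)^2=o(u)$. Then $(\phi^2)'$ has a limit \cite{Hardy}, which must be zero, and the mean value theorem gives \eqref{eqn-S}. Finally $c/d$ is eventually monotone, say nondecreasing. Then $d/c$ is bounded, and $d(n')/d(n)\le c(n')/c(n)$ for large $n\le n'$. So \eqref{eqn-S} for $c$ gives $c(Nd(N))\sim c(N)$ and $d(Nc(N))\sim d(N)$, and each rate pauses for the other.
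\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ratio}]
Choose a $\frac12$-Lipschitz function $\psi$ whose lower and upper limits at infinity are $\log r_1$ and $\log r_2$. Put $d_n=\log n$ and $c_n=e^{\psi(\log\log n)}\log n$. Both rates change by a factor $1+o(1)$ between $n$ and $n(\log n)^2$, and both are $o((\log n)^2)$. So Theorem \ref{thm-main} applies.
\end{proof}

\begin{example}
Pausing does not follow from \eqref{eqn-S}. Take $\log c$ and $\log d$ piecewise linear in $\log n$. On the $j$th of a sequence of stretches, of length $j^5$, let $\log c$ rise from $j^4$ to $j^4+1$ while $\log d$ rises by $j$. Between stretches keep $d$ constant and let $c$ rise very slowly. Both rates satisfy \eqref{eqn-S}. On the first half of a late stretch, $c$ grows by the factor $e^{1/2}$, but $\log d(Nc(N))-\log d(N)\ge1+o(1)$ throughout. So $c$ and $d$ can each be realized, but not simultaneously.
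\end{example}

\section{Proof of Theorem \ref{thm-everyx}}\label{sec-everyx}

The necessity of \eqref{eqn-S} is Lemma \ref{lem-obstruction}. For the constructions we need levels at which the given $F$ grows. Put $(y,y')=(x-\beta,x)$ if $F$ is $M$ or $\rho$, and $(y,y')=(x,x-\beta)$ if $F$ is $|m|$. The definition of $\tau_t$ gives
\[\tau_t(s)\ge\|t\|\,\|s\|,\qquad\tau_t(t)-\tau_t(s)\ge\|t\|\,\|s-t\|.\]
Hence
\begin{equation}\label{eqn-productive}
\Gamma_k(1)\ge\begin{cases}\|q_k\beta\|\,\|q_ky\|&(k\text{ even}),\\\|q_k\beta\|\,\|q_ky'\|&(k\text{ odd}).\end{cases}
\end{equation}

\begin{lemma}\label{lem-productive}
Suppose that the last move was $\mL$ and that $\|\alpha\|\ge1/100$. Then after at most $101$ further moves we can begin a new level $k$ with $q_k\ge q$, $\|q_k\beta\|\ge1/200$ and $\Gamma_k(1)\ge10^{-6}$.
\begin{proof}
We use \eqref{eqn-productive}. If $\|qy\|\ge10^{-3}$, begin an even level at once. So suppose $\|qy\|<10^{-3}$.

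If $\|q'y\|\ge1/100$, consider the words $\mL$ and $\mR\mL$. They produce the left denominators $q+q'$ and $2q+q'$. Both of these numbers $N$ satisfy $\|Ny\|\ge10^{-3}$, and at least one satisfies $\|N\beta\|\ge1/200$. Play the corresponding word and begin an even level.

If $\|q'y\|<1/100$, play $\mR$ and then apply Lemma \ref{lem-switch}. The new right denominator $N=q'+iq$ has $1\le i\le101$, $\|N\beta\|\ge1/4$ and $\|Ny\|<1/8$. As $y'=y\pm\beta$, we get $\|Ny'\|\ge1/8$. Begin an odd level.
\end{proof}
\end{lemma}

Extend the given initial word so that $\alpha\in[1/4,3/4]$, and play in rounds. A round depends on a time $T\ge4(q+q')$ and an integer $a\ge1$.
\begin{enumerate}
\item Apply Lemma \ref{lem-wait} with $\delta=1/100$, and then Lemma \ref{lem-productive}. This gives a level $k$ with $T\le q_k\le CT$.
\item Play this level with $a_{k+1}=a$, and end it with one move of the other type.
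\item One coordinate is now at distance at least $1/400$ from $\Z$. Restore $\alpha\in[1/4,3/4]$ by at most two applications of Lemma \ref{lem-switch} or its mirror image.
\end{enumerate}
At the end of the round $q+q'\le CaT$.

Let $k'$ be the level selected in the next round. Between levels $k$ and $k'$ the scores rise by $O(1)$. By \eqref{eqn-scores} and Lemma \ref{lem-perturb}, $\rho_{q_{k'}}(x)-\rho_{q_{k+1}}(x)=O(1)$. The same bound holds for $F$, since $M(x)$ and $|m(x)|$ are nondecreasing with sum $\rho(x)$. Let $P$ be the value of $F_{q_k}$ for the rotation by $p_k/q_k$, which is known before $a$ is chosen. Lemmas \ref{lem-perturb} and \ref{lem-level} give
\begin{equation}\label{eqn-model}
F_n=\Psi_a(n)+O(1)\quad(q_k\le n\le q_{k'}),\qquad\Psi_a(n)=P+a\Gamma_k\Big(\frac n{aq_k}\Big).
\end{equation}
In particular, the next value of $P$ is $P+a\Gamma_k(1)+O(1)$, whatever the next $T$ may be. The first value of $P$ is likewise bounded independently of the first $T$.

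For assertion (1), take $T$ so large that $c_n>P+1$ for $n\ge T$. Let $a$ be least such that $\Psi_a(n_*)\ge c_{n_*}$ for some $n_*\ge q_k$. Such an $a$ exists because $\Psi_a(aq_k)\ge10^{-6}a$ and $c_n=o(n)$. It exceeds $1$ by the choice of $T$. For fixed $n$,
\[\Big|\frac{\partial\Psi_a(n)}{\partial a}\Big|=|\Gamma_k(r)-r\Gamma_k'(r)|\le1\qquad\Big(r=\frac n{aq_k}\Big)\]
for almost every real $a>0$. So minimality gives $\Psi_a(n)\le c_n+1$ for all $n\ge q_k$. Choose the next $T$ greater than $n_*$. Then \eqref{eqn-model} proves (1).

For assertion (2), put $H_j=c(T_j)$, with $T_1$ large. Let $T_{j+1}$ be the least integer with $T_{j+1}\ge T_jH_j^2$ and $c(T_{j+1})\ge H_j+C_2$, where $C_2$ is a large absolute constant. By \eqref{eqn-S}, $H_{j+1}\sim H_j$. In round $j$ take the least $a$ with $P+a\Gamma_k(1)\ge H_j$. Inductively $P=H_{j-1}+O(1)<H_j$ for $j>1$, so $P+a\Gamma_k(1)=H_j+O(1)$. Also $a\le CH_j$, so $T_{j+1}$ is admissible for the next round. By \eqref{eqn-model}, $F_n$ lies between $H_{j-1}$ and $H_j$ up to $O(1)$ for $q_k\le n\le q_{k'}$. As $T_j\le q_k$ and $q_{k'}\le CT_{j+1}$, this gives $F_n\sim c_n$.\qed

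\begin{remark}
Let $x=\beta/2$, and rotate by $p/q=p_k/q_k$. Then $f(x+ip/q)=f(x-ip/q)$ for all but at most two residues $i$ modulo $q$. So $S_{q-n}(x)=-S_n(x)+O(1)$ for $0\le n\le q$. By Lemma \ref{lem-perturb},
\[M_{q_k}(\beta/2)=|m_{q_k}(\beta/2)|+O(1)\]
for every $\theta$. At this point neither extreme can be bounded without the other, and the pair $c_n=2\log n$, $d_n=\log n$ cannot be realized. Thus Theorems \ref{thm-envelope} and \ref{thm-main} become false if $0$ is replaced by an arbitrary starting point.
\end{remark}

\section{Proof of Theorem \ref{thm-exponents}}

Clearly $0\le\lambda\le\mu\le1$. For the remaining inequalities we may assume that $F$ is unbounded. Put $n_k=\lceil q_kF(q_k)\rceil$. By \eqref{eqn-speed}, $F(n_k)\le CF(q_k)$ for large $k$. Hence
\[\frac{F(n_k)}{\sqrt{n_k}}\le C\sqrt{\frac{F(q_k)}{q_k}}\to0.\]
Writing $F(q_k)=q_k^{t_k}$, we have $\limsup t_k\le\mu$ and
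\[\frac{\log F(n_k)}{\log n_k}\le\frac{t_k}{1+t_k}+o(1).\]
This proves \eqref{eqn-spectrum}.

Conversely, let $(\lambda,\mu)$ satisfy \eqref{eqn-spectrum}. If $\mu=0$, apply Theorem \ref{thm-main} with $c_n=d_n=\log n$. Otherwise choose $\mu_j\in(0,1)$ nondecreasing with limit $\mu$, and $\lambda_j\in(0,1)$ with limit $\lambda$. Take alternating signs, $\delta_j=1/100$, a large $T_1$, and
\[H_j=T_j^{\mu_j/(1-\mu_j)},\qquad T_{j+1}=\max\big(H_j^{(1-\lambda_j)/\lambda_j},\ C_1H_jT_j\big),\]
with $C_1=200\cdot100^3$. This is a schedule with increasing heights. By \eqref{eqn-profile}, for $T_j\le n\le T_{j+1}$ the range $\rho_n(0)$ is within a bounded factor of
\[R(n)=\max\big(H_{j-1},\ \min(H_j,n/T_j)\big).\]
The ratio $\log R(n)/\log n$ decreases until $n=T_jH_{j-1}$, increases until $n=T_jH_j$, and then decreases again. Its local maxima are $\log H_j/\log(T_jH_j)=\mu_j\to\mu$. Its local minima are
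\[\frac{\log H_j}{\log(T_{j+1}H_j)}=\min\Big(\lambda_j,\ \frac{\mu_j}{1+\mu_j}+o(1)\Big)\to\lambda.\]
The initial word was arbitrary, so these $\theta$ are dense.\qed

\end{document}
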